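\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\claimqed}{\hfill$\triangleleft$}

\title{A nonseparable Keller theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B26, 54D30, 57N20, 03E35}
\keywords{Keller's theorem, compact convex set, weak$^*$ topology, diamond principle, Martin's Maximum}

\begin{document}

\begin{abstract}
Assuming Jensen's principle $\diamondsuit$, we construct a nonseparable Banach space $X$ such that all nonmetrizable weak$^*$ compact convex subsets of $X^*$ are homeomorphic. Thus the compact convex sets of this dual are classified by their dimension and their weight, and all equivalent norms on $X$ have homeomorphic dual balls. Under Martin's Maximum such a classification holds in the dual of no nonseparable space. Whether Keller's theorem extends to some nonseparable Banach space is therefore undecidable in ZFC, relative to a supercompact cardinal.
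\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. A \emph{convex compactum} in $X^*$ is a nonempty convex weak$^*$ compact subset of $X^*$, always considered with the weak$^*$ topology. By the theorem of Keller and Klee \cite{Keller,Klee}, the metrizable ones are homeomorphic to the cubes $[0,1]^n$, $0\le n\le\omega$. In particular, renorming a separable space does not change the topological type of its dual ball. Beyond the metrizable case, the main testing ground has been the Hilbertian ball
\[
B(\kappa)=\Bigl\{x\in[-1,1]^\kappa:\sum_{i\in\kappa}|x_i|\le1\Bigr\}=B_{c_0(\kappa)^*},
\]
and there Keller's theorem fails badly when $\kappa$ is uncountable. Corson and Lindenstrauss \cite{CorsonLindenstrauss} found two nonhomeomorphic weakly compact convex sets of the same uncountable weight in a Hilbert space. Avil\'es showed that $\ell_2(\kappa)$ has equivalent norms with nonhomeomorphic balls \cite{Aviles2007}, and that it contains $2^\kappa$ topological types of weakly compact convex sets of weight $\kappa$ \cite{AvilesNumber}. Avil\'es and Kalenda \cite{AvilesKalenda2009} distinguished the finite powers of $B(\kappa)$ from each other. The positive results in this line concern particular families of sets. Extending work of Kalenda \cite{Kalenda2008} and solving problems from \cite{AvilesKalenda2010}, Avil\'es \cite{Aviles2026} has recently proved that the nondegenerate intersections of $B(\kappa)$ with coordinate bands are all homeomorphic to $B(\kappa)$.

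This leaves the question of whether nonseparability by itself always creates new topological types, or whether there is a nonseparable space in which one may cut the dual ball with \emph{arbitrary} closed convex sets. Let us say that $X$ has the \emph{Keller property} if any two nonmetrizable convex compacta in $X^*$ are homeomorphic. For a nonseparable $X$, this means that the complete list of convex compacta in $X^*$, up to homeomorphism, is
\[
[0,1]^n\quad(n=0,1,2,\ldots),\qquad [0,1]^\N,\qquad B_{X^*}.
\]
We show that this can happen.

\begin{theorem}\label{thm:main}
Assume $\diamondsuit$. There is a Banach space $X$ of density $\omega_1$, with $c_0\subset X\subset\ell_\infty$, such that all nonmetrizable convex compacta in $X^*$ are homeomorphic.
\end{theorem}

The dual ball of a nonseparable quotient of $X$, in any equivalent norm, is a nonmetrizable convex compactum in $X^*$. This gives the first of the following consequences, and the second is obtained by taking $K=B_{X^*}$. To our knowledge, neither was known to be consistent.

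\begin{corollary}\label{cor:balls}
Assume $\diamondsuit$. There is a nonseparable Banach space such that the dual balls of all its equivalent norms, and of all equivalent norms on its nonseparable quotients, are mutually homeomorphic.
\end{corollary}

\begin{corollary}
Assume $\diamondsuit$. There is a nonmetrizable compact convex set $K$ in a locally convex space that is homeomorphic to each of its nonmetrizable closed convex subsets.
\end{corollary}

Some additional axiom is needed in Theorem~\ref{thm:main}, even if spaces of arbitrary density are allowed.

\begin{theorem}\label{thm:MM}
Assume Martin's Maximum. Then every Banach space with the Keller property is separable.
\end{theorem}

Since $\diamondsuit$ holds in the constructible universe and Martin's Maximum can be forced from a supercompact cardinal (see \cite{Jech}), we obtain:

\begin{corollary}
If the existence of a supercompact cardinal is consistent, then the existence of a nonseparable Banach space with the Keller property is independent of ZFC.
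\end{corollary}

We do not claim the analogue of Theorem~\ref{thm:MM} for the weaker property in Corollary~\ref{cor:balls}, which involves only balls.

As in \cite{AvilesKalenda2010,Aviles2026}, the nonseparable homeomorphisms come from separable ones that respect a discontinuous function. There the function is the norm, as in the earlier work of Dijkstra and van Mill \cite{DijkstraVanMill}. We need to handle general concave functions, and also to control infinitely many coordinates of the homeomorphism. Let $E$ be a separable Banach space. A \emph{concave pair} $(L,r)$ consists of a convex compactum $L\subset E^*$ and a concave upper semicontinuous function $r:L\to[0,\infty)$ that is not identically zero. A weakly null sequence $(u_k)$ in $E$ \emph{splits} $(L,r)$ if the sets
\[
\Delta(u_k)=\{(z,z(u_k),s):z\in L,\ |s|\le r(z)\}
\]
converge to
\[
\Delta=\{(z,t,s):z\in L,\ |t|+|s|\le r(z)\}
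\]
in the Hausdorff metric. (All these sets lie in one compact metrizable subset of $L\times\R^2$.) For example, the unit vector basis of $c_0$ splits the pair formed by $B(\N)$ and $r(z)=1-\|z\|_1$. The next result, which is a theorem of ZFC, says that this is essentially the only example.

\begin{theorem}\label{thm:separable}
Suppose that $(u_k)$ splits each member of a finite family of concave pairs in $E^*$. Then $(u_k)$ has a subsequence $(e_n)$ with the following property. For each $(L,r)$ in the family, there are a homeomorphism $F:L\longrightarrow B(\N)$ and a continuous function $\lambda:L\longrightarrow(0,\infty)$ such that, for all $z\in L$ and $n\in\N$,
\[
1-\sum_m|F(z)_m|=\lambda(z)r(z)
\qquad\text{and}\qquad
|F(z)_{2n}-\lambda(z)z(e_n)|\le2^{-n}.
\]
\end{theorem}

In Section~\ref{sectfinite} we study the maps that add one coordinate to $F$, and in Section~\ref{sectcountable} we compose them to prove Theorem~\ref{thm:separable}. These coordinates adapt those of Keller and Kadec \cite{Keller,Kadec}; see also \cite{BessagaPelczynski}. Section~\ref{sectsplit} produces splitting sequences, using types in the sense of Krivine and Maurey \cite{KrivineMaurey} and the idea behind James' theorem on the nondistortion of $c_0$ \cite{James}. The space of Theorem~\ref{thm:main} is built in Section~\ref{sectuncountable}. The recursion belongs to the tradition of the constructions of Ostaszewski \cite{Ostaszewski}, Kunen (see \cite{Negrepontis}) and Shelah \cite{Shelah}, the last two of which gave nonseparable Banach spaces without uncountable biorthogonal systems; further such spaces appear in \cite{LopezAbadTodorcevic}. Finally, in Section~\ref{sectMM} we deduce Theorem~\ref{thm:MM} from results of Todorcevic, Juh\'asz and Szentmikl\'ossy, and Avil\'es and Kalenda.

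\section{The finite-dimensional maps}\label{sectfinite}

Call a concave pair $(L,r)$ \emph{strict} if $r$ is strictly concave and $\max r=1$. In this section we fix a strict pair $(L,r)$ in $E^*$ and a sequence $(u_k)$ that splits it. Two consequences of the convergence $\Delta(u_k)\to\Delta$ will be used:
\begin{enumerate}
\item[(S1)] If $z_k\to z$ in $L$ along a subsequence of indices, then along that subsequence $\limsup\,(|z_k(u_k)|+r(z_k))\le r(z)$.
\item[(S2)] If $z\in L$ and $|t|\le r(z)$, there are $z_k\in L$ with $z_k\to z$ and $z_k(u_k)\to t$.
\end{enumerate}

For a tuple $f=(f_1,\ldots,f_n)$ in $E$, put
\[
\pi_f(z)=(z(f_1),\ldots,z(f_n)),\qquad L_f=\pi_f(L)\subset\R^n,
\]
\[
r_f(p)=\max\{r(z):z\in L,\ \pi_f(z)=p\}\qquad(p\in L_f).
\]
The function $r_f$ is upper semicontinuous and strictly concave. We write $c\cdot f=\sum c_if_i$, and we say that $f$ is \emph{regular} if, for every nonzero $c\in\R^n$, the function $r$ vanishes at all points where $z\mapsto z(c\cdot f)$ attains its maximum on $L$. The empty tuple is regular; in that case $L_f$ is a point and $r_f=1$.

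If $f$ is regular, then $r_f$ vanishes on the boundary of $L_f$, because each boundary point lies on a supporting hyperplane. It follows that $r_f$ is continuous: at interior points by concavity, and at boundary points because it is nonnegative and upper semicontinuous.

Suppose that $f$ and the extended tuple $(f,g)$ are both regular. For $p\in L_f$, the set $I_p=\{t:(p,t)\in L_{f,g}\}$ is a compact interval, possibly a point. The function $r_{f,g}(p,\cdot)$ attains its maximum value $r_f(p)$ at a unique point $m(p)\in I_p$. Define
\[
\varphi_{f,g}(p,t)=\operatorname{sign}(t-m(p))\,\bigl(r_f(p)-r_{f,g}(p,t)\bigr).
\]

\begin{proposition}\label{prop:step}
The map $(p,t)\mapsto(p,\varphi_{f,g}(p,t))$ is a homeomorphism from $L_{f,g}$ onto $\{(p,s):p\in L_f,\ |s|\le r_f(p)\}$, and
\[
r_{f,g}(p,t)=r_f(p)-|\varphi_{f,g}(p,t)|.
\]
\end{proposition}

\begin{proof}
The identity holds by definition. The graph of $m$ is the closed set where the continuous functions $r_{f,g}(p,t)$ and $r_f(p)$ agree, so $m$ is continuous. The second factor in $\varphi_{f,g}$ vanishes on that graph, so $\varphi_{f,g}$ is continuous too.

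The endpoints of $I_p$ give boundary points of $L_{f,g}$, so $r_{f,g}(p,\cdot)$ vanishes at them. By strict concavity, this function increases strictly from $0$ to $r_f(p)$ on the left of $m(p)$, and decreases strictly to $0$ on the right. Hence $\varphi_{f,g}(p,\cdot)$ is a bijection from $I_p$ onto $[-r_f(p),r_f(p)]$. This includes the case where $I_p$ is a point, since then $r_f(p)=0$. Compactness finishes the proof.
\end{proof}

The splitting sequence guarantees that there are many regular tuples.

\begin{proposition}\label{prop:dense}
If $f$ is regular, then the set of $g\in E$ such that $(f,g)$ is regular is dense in $E$.
\end{proposition}

\begin{proof}
For $j\in\N$, let $U_j$ be the set of all $g\in E$ such that $r(z)<1/j$ whenever $z$ maximizes $\sigma g+c\cdot f$ on $L$ for some $\sigma\in\{-1,1\}$ and some $c\in[-j,j]^n$. The complement of $U_j$ is closed, by compactness and upper semicontinuity. As $f$ is regular, $(f,g)$ is regular for every $g\in\bigcap_jU_j$. By Baire's theorem, it remains to see that each $U_j$ is dense.

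Fix $g\in E$ and $\delta>0$. We check that $g+\delta u_k\in U_j$ for large $k$, which suffices because $(u_k)$ is bounded. If this fails, then along a subsequence we have a fixed sign $\sigma$, vectors $c_k\to c$ and points $z_k\to z$ such that $r(z_k)\ge1/j$ and $z_k$ maximizes
\[
h_k=\sigma g+\sigma\delta u_k+c_k\cdot f.
\]
Put $h=\sigma g+c\cdot f$. By (S1),
\[
\limsup z_k(h_k)\le z(h)+\delta\bigl(r(z)-1/j\bigr).
\]
By (S2), there are $z_k'\to z$ with $z_k'(u_k)\to\sigma r(z)$. Then $z_k'(h_k)\to z(h)+\delta r(z)$, contradicting the maximality of $z_k(h_k)$.
\end{proof}

In the direction of the splitting sequence, the new coordinate is almost linear:

\begin{proposition}\label{prop:linear}
Let $f$ be regular, and let $g_k\in E$ be such that $(f,g_k)$ is regular and $\|g_k-u_k\|\to0$. Then
\[
\lim_k\ \sup\{|\varphi_{f,g_k}(p,t)-t|:(p,t)\in L_{f,g_k}\}=0.
\]
\end{proposition}

\begin{proof}
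Write $\varphi_k$ and $m_k$ for the functions associated with $(f,g_k)$. Suppose that points $(p_k,t_k)\in L_{f,g_k}$ converge to $(p,t)$ along a subsequence. By compactness, it is enough to show that $\varphi_k(p_k,t_k)\to t$ along it.

Applying $\pi_f$ to the first coordinate of $\Delta(u_k)$ and $\Delta$, and using $\|g_k-u_k\|\to0$, we see that the compact convex sets
\[
C_k=\{(p',t',s):(p',t')\in L_{f,g_k},\ |s|\le r_{f,g_k}(p',t')\}
\]
converge to $C=\{(p',t',s):p'\in L_f,\ |t'|+|s|\le r_f(p')\}$. Therefore
\[
0\le\limsup r_{f,g_k}(p_k,t_k)\le r_f(p)-|t|.
\]
Conversely, let $0\le s<r_f(p)-|t|$. Then $p$ is interior to $L_f$, and $(p,t,s)$ is interior to $C$ by the continuity of $r_f$. Since the sets $C_k$ are convex, a fixed neighborhood of this point is contained in $C_k$ for large $k$. So eventually $r_{f,g_k}(p_k,t_k)\ge s$. We conclude that $r_{f,g_k}(p_k,t_k)\to r_f(p)-|t|$, and hence
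\[
|\varphi_k(p_k,t_k)|\longrightarrow|t|.
\]
The same conclusion applies to convergent subsequences of $(p_k,m_k(p_k))$, where $\varphi_k$ vanishes. Thus $m_k(p_k)\to0$. If $t\ne0$, then $t_k-m_k(p_k)$ eventually has the sign of $t$, and the result follows.
\end{proof}

\section{The countable construction}\label{sectcountable}

We now prove Theorem~\ref{thm:separable}. Fix a dense sequence $(d_n)$ in $E$. We first pass to strict pairs by a radial deformation of the kind used in the proof of Keller's theorem.

\medskip
\noindent\textbf{Claim 1.}
Let $(L,r)$ be a concave pair split by $(u_k)$. There are a point $z_0\in L$, a continuous $\lambda:L\to(0,\infty)$ and a strict pair $(L',r')$ split by $(u_k)$, such that $\Psi(z)=\lambda(z)(z-z_0)$ is a homeomorphism from $L$ onto $L'$ and $r'(\Psi(z))=\lambda(z)r(z)$.

\smallskip
\noindent\emph{Proof of Claim 1.}
Choose $z_0$ with $r(z_0)>0$. Since $z_0(u_k)\to0$, translation by $-z_0$ preserves splitting, so we may assume that $z_0=0$. The quadratic form
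\[
q(z)=\sum_n2^{-n}\frac{z(d_n)^2}{1+\|d_n\|^2}
\]
is strictly convex on $E^*$ and weak$^*$ continuous on bounded sets. Let $\lambda(z)$ be the unique positive solution of $\lambda+\lambda^2q(z)=1$. This is a continuous function of $z\in L$. The map $\Psi(z)=\lambda(z)z$ satisfies $\lambda(z)=1-q(\Psi(z))$, so it is injective. Put $L'=\Psi(L)$, and define the upper semicontinuous function $r'$ by $r'(\Psi(z))=\lambda(z)r(z)$.

Let $z_1\ne z_2$ be points of $L$, let $\lambda_i=\lambda(z_i)$, and let $\theta_1,\theta_2>0$ have sum $1$. Put
\[
z'=\theta_1\Psi(z_1)+\theta_2\Psi(z_2),\qquad
\mu=1-q(z'),\qquad
\eta=\mu-\theta_1\lambda_1-\theta_2\lambda_2.
\]
Strict convexity of $q$ gives $\eta>0$. Hence
\[
z=\frac{z'}{\mu}=\frac{\theta_1\lambda_1}{\mu}z_1+\frac{\theta_2\lambda_2}{\mu}z_2+\frac{\eta}{\mu}\,0
\]
belongs to $L$. We have $\mu+\mu^2q(z)=1$, so $\lambda(z)=\mu$ and $z'=\Psi(z)\in L'$. Moreover,
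\[
r'(z')=\mu r(z)\ge\theta_1r'(\Psi(z_1))+\theta_2r'(\Psi(z_2))+\eta\,r(0),
\]
and $r(0)>0$. Thus $L'$ is convex and $r'$ is strictly concave. Multiplying $\lambda$ by a positive constant, and rescaling $L'$ and $r'$ accordingly, we get $\max r'=1$.

Finally, the continuous map $(z,t,s)\mapsto\lambda(z)(z,t,s)$ takes the sets $\Delta(u_k)$ and $\Delta$ of $(L,r)$ onto those of $(L',r')$. So $(u_k)$ splits $(L',r')$. \claimqed

\medskip
Apply Claim~1 to each pair in the given family. We choose recursively a subsequence $e_n=u_{k_n}$, common to all the pairs, and for each pair a sequence $(f_j)$ in $E$ all of whose initial segments $f|j=(f_1,\ldots,f_j)$ are regular for $(L',r')$. The functions $\varphi_{f|j}$ below also refer to $(L',r')$.

At step $2n-1$, Proposition~\ref{prop:dense} lets us take $\|f_{2n-1}-d_n\|\le1/n$. At step $2n$ we require that, for all $z\in L$, each of the three numbers
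\[
\bigl|\varphi_{f|2n}\bigl(\pi_{f|2n}(\Psi(z))\bigr)-\Psi(z)(f_{2n})\bigr|,\qquad
|\Psi(z)(f_{2n}-e_n)|,\qquad
\lambda(z)|z_0(e_n)|
\tag{1}
\]
be at most $2^{-n}/3$. To achieve this, use Proposition~\ref{prop:dense} to find $g_k$ with $\|g_k-u_k\|\le1/k$ such that $(f_1,\ldots,f_{2n-1},g_k)$ is regular. By Proposition~\ref{prop:linear}, and because $z_0(u_k)\to0$, the choice $e_n=u_k$, $f_{2n}=g_k$ works for all sufficiently large $k$. So one index $k_n>k_{n-1}$ serves for all the pairs.

For each pair, define $G:L'\to\R^\N$ by
\[
G(z)_j=\varphi_{f|j}(\pi_{f|j}(z)).
\]

\medskip
\noindent\textbf{Claim 2.}
$G$ is a homeomorphism from $L'$ onto $B(\N)$, and $1-\sum_j|G(z)_j|=r'(z)$.

\smallskip
\noindent\emph{Proof of Claim 2.}
By induction on $j$, Proposition~\ref{prop:step} shows that
\[
\pi_{f|j}(z)\longmapsto(G(z)_1,\ldots,G(z)_j)
\]
is a well defined homeomorphism from $L'_{f|j}$ onto the unit ball of $\ell_1^j$, and that
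\[
r'_{f|j}(\pi_{f|j}(z))=1-\sum_{i=1}^j|G(z)_i|. \tag{2}
\]
So $G$ is a continuous map into $B(\N)$, and it is onto by compactness. It is injective because the vectors $f_j$ are dense in $E$.

Given $z\in L'$, choose $z_j\in L'$ with $\pi_{f|j}(z_j)=\pi_{f|j}(z)$ such that $r'(z_j)$ equals the left-hand side of (2). Then $z_j\to z$ and $r'(z_j)\ge r'(z)$. By upper semicontinuity $r'(z_j)\to r'(z)$, and we pass to the limit in (2). \claimqed

\medskip
The map $F=G\circ\Psi$ satisfies the identity of Theorem~\ref{thm:separable} by Claims~1 and~2. It satisfies the inequality by adding the three estimates in (1). This proves the theorem.

\section{The splitting sequences}\label{sectsplit}

Two vectors of $\ell_\infty$ are \emph{disjoint} if their supports are disjoint, in which case the norm of their sum is the maximum of their norms. In this section, $E$ is the closure of a separable linear subspace $D_*$ of $\ell_\infty$, and $V_1\supset V_2\supset\cdots$ are nonzero linear subspaces of $D_*$ such that
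\[
\text{each $x\in D_*$ is disjoint from all vectors of $V_k$, for some $k$.} \tag{3}
\]

\begin{lemma}\label{lem:null}
If $\Phi:E\to\R$ is convex and continuous, $x\in E$ and $t\in\R$, then
\[
\liminf_k\ \inf\{\Phi(x+tv):v\in V_k,\ \|v\|\le1\}\ge\Phi(x).
\]
\end{lemma}

\begin{proof}
Taking a subgradient of $\Phi$ at $x$, it suffices to prove that $\|z|_{V_k}\|\to0$ for each $z\in E^*$. These norms decrease. If they all exceeded some $c>0$, then (3) would give pairwise disjoint vectors $v_1,v_2,\ldots$ of norm at most one with $z(v_i)>c$. This is impossible, since $\|v_1+\cdots+v_n\|\le1$ for all $n$.
\end{proof}

Let $L\subset E^*$ be a convex compactum, with support function $N(x)=\max_{z\in L}z(x)$. For $x\in E$ and $t\in\R$, define
\[
\tau_k(x,t)=\sup\{N(x+tv):v\in V_k,\ \|v\|\le1\},\qquad
\tau(x,t)=\lim_k\tau_k(x,t).
\]
The functions $\tau_k$ decrease with $k$. They are sublinear on $E\times\R$, even in $t$, and Lipschitz with a common constant, and $\tau_k(x,t)\ge\tau_k(x,0)=N(x)$. The limit $\tau$ has the same properties. By the Hahn--Banach theorem, $\tau$ is the support function of the convex compactum
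\[
\widehat L=\{(z,s)\in E^*\times\R:z(x)+st\le\tau(x,t)\text{ for all }x\in E,\ t\in\R\}.
\]
This set is invariant under $(z,s)\mapsto(z,-s)$. Its projection to $E^*$ has support function $N$, so it is $L$. Consequently,
\[
\widehat L=\{(z,s):z\in L,\ |s|\le r_L(z)\} \tag{4}
\]
for a concave upper semicontinuous function $r_L:L\to[0,\infty)$, which may be identically zero.

\begin{proposition}\label{prop:split}
Let $L^0,L^1\subset E^*$ be convex compacta such that neither $r_{L^0}$ nor $r_{L^1}$ is identically zero. There are pairwise disjoint norm one vectors $u_k\in V_k$ such that $(u_k)$ splits both $(L^0,r_{L^0})$ and $(L^1,r_{L^1})$.
\end{proposition}

\begin{proof}
Consider finitely many triples $(i_j,x_j,t_j)\in\{0,1\}\times E\times\R$, $1\le j\le m$. In formulas involving the $j$-th triple, $N$ and $\tau$ refer to $L^{i_j}$. Given $\eps>0$ and $l\in\N$, put $c_j=\tau(x_j,t_j)-\eps$. We construct norm one vectors $w_0,\ldots,w_m\in V_l$ such that
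\[
\tau(x_j+t_jw_n,t_j)>c_j\quad(1\le j\le m),\qquad
N(x_j+t_jw_n)>c_j\quad(1\le j\le n). \tag{5}
\]
By Lemma~\ref{lem:null}, applied to the functions $\tau(\cdot,t_j)$, any norm one vector of $V_k$ with $k$ large will do for $w_0$. Suppose that $w_n$ has been found and $n<m$. By (3) and Lemma~\ref{lem:null}, there is $k\ge l$ such that, for each $v$ in the unit ball of $V_k$, the vector $w_n+v$ has norm one and satisfies all the inequalities that (5) imposes on $w_n$. Since
\[
\tau_k(x_{n+1}+t_{n+1}w_n,t_{n+1})\ge\tau(x_{n+1}+t_{n+1}w_n,t_{n+1})>c_{n+1},
\]
we can choose such a $v$ with $N(x_{n+1}+t_{n+1}(w_n+v))>c_{n+1}$. Set $w_{n+1}=w_n+v$.

Now enumerate a countable dense set of triples. Let $u_k$ be the vector $w_m$ obtained from the first $m=k$ triples, with $\eps=1/k$ and with $l\ge k$ so large that $V_l$ is disjoint from $u_1,\ldots,u_{k-1}$. The sequence $(u_k)$ is equivalent to the unit vector basis of $c_0$, so it is weakly null. Fix $L\in\{L^0,L^1\}$. From (5), the inequality $N(x+tu_k)\le\tau_k(x,t)$ and equicontinuity, we get
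\[
\lim_kN(x+tu_k)=\tau(x,t)\qquad(x\in E,\ t\in\R). \tag{6}
\]

We deduce that
\[
\lim_k\tau(x+tu_k,s)=\tau(x,\max\{|t|,|s|\})\qquad(x\in E,\ t,s\in\R). \tag{7}
\]
Indeed, the lower limit is at least $\tau(x,t)$ by (6), and at least $\tau(x,s)$ by Lemma~\ref{lem:null}. For the upper bound, choose $l\ge k$ such that $V_l$ is disjoint from $u_k$. If $v$ is in the unit ball of $V_l$, then $tu_k+sv\in V_k$ has norm at most $\max\{|t|,|s|\}$. Hence
\[
\tau(x+tu_k,s)\le\tau_l(x+tu_k,s)\le\tau_k(x,\max\{|t|,|s|\}),
\]
and (7) follows.

By (4), the support function of $\Delta(u_k)$ is $(x,t,s)\mapsto\tau(x+tu_k,s)$, and that of $\Delta$ is the right-hand side of (7). So the limit of any convergent subsequence of $(\Delta(u_k))$ is a convex compactum with the same support function as $\Delta$, and must equal $\Delta$. By compactness of the hyperspace, $\Delta(u_k)\to\Delta$.
\end{proof}

\section{The uncountable construction}\label{sectuncountable}

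In this section we assume $\diamondsuit$ and prove Theorem~\ref{thm:main}. If $e=(e_n)$ is a sequence of pairwise disjoint norm one vectors of $\ell_\infty$, the pointwise sum $J_e(a)=\sum_na_ne_n$ defines a linear isometry of $\ell_\infty$ into itself. Put
\[
[e]_j=\{J_e(a):a\in\ell_\infty,\ a_n=0\text{ for }n<j\}.
\]
This subspace is closed under pointwise limits of bounded sequences.

We shall define vectors $x_\alpha\in\ell_\infty$ and sequences $e^\alpha=(e^\alpha_n)_n$ for $\alpha<\omega_1$. We write
\[
D_\alpha=\operatorname{span}(c_{00}\cup\{x_\beta:\beta<\alpha\}),\qquad X_\alpha=\overline{D_\alpha},
\]
and we require the following:
\begin{enumerate}
\item[(a)] The $e^\alpha_n$ are pairwise disjoint norm one vectors of $D_\alpha$, and each vector of $D_\alpha$ is disjoint from all but finitely many of them.
\item[(b)] If $\beta<\alpha$ and $j\in\N$, then $e^\alpha_n\in[e^\beta]_j$ for all but finitely many $n$. Consequently, $[e^\alpha]_l\subset[e^\beta]_j$ for large $l$.
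\item[(c)] $x_\alpha=\sum_ne^\alpha_{2n}$, the sum being pointwise.
\end{enumerate}

Let $\Gamma$ be the set of formal rational linear combinations of symbols for the unit vectors and for the vectors $x_\beta$, $\beta<\omega_1$. Let $\Gamma_\alpha$ be the countable set of those that involve only indices $\beta<\alpha$. Once stage $\alpha$ is reached, each $\gamma\in\Gamma_\alpha$ names a vector $\bar\gamma\in D_\alpha$, and these vectors are dense in $X_\alpha$. A function $h:\Gamma\to\R^2$ is coded by the set $\{(\gamma,i,q):q<h(\gamma)_i\}\subset\Gamma\times\{0,1\}\times\Q$. Thus $\diamondsuit$ provides functions $h_\alpha:\Gamma_\alpha\to\R^2$ such that, for every $h:\Gamma\to\R^2$, the set $\{\alpha:h|_{\Gamma_\alpha}=h_\alpha\}$ is stationary.

Let $e^0$ be the unit vector basis, and at successor stages let $e^{\alpha+1}_n=e^\alpha_{2n-1}$. These vectors are disjoint from $x_\alpha$, so (a) and (b) are preserved.

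Let $\alpha$ be a limit ordinal. By (b), the countable family $\{[e^\beta]_j:\beta<\alpha,\ j\in\N\}$ is directed downwards. Choose members $Z^\alpha_1\supset Z^\alpha_2\supset\cdots$ of it such that every member of the family contains some $Z^\alpha_k$, and put
\[
V_k=Z^\alpha_k\cap D_\alpha.
\]
By (a) at the earlier stages, these subspaces are nonzero and satisfy (3) with $D_*=D_\alpha$. So Section~\ref{sectsplit} assigns a function $r_L$ to each convex compactum $L\subset X_\alpha^*$. Note that any pairwise disjoint norm one vectors $e_n^\alpha\in V_n$ will satisfy (a) and (b).

We call $\alpha$ \emph{active} if there are convex compacta $L^0,L^1\subset X_\alpha^*$ whose support functions $N^0,N^1$ satisfy
\[
h_\alpha(\gamma)=(N^0(\bar\gamma),N^1(\bar\gamma))\qquad(\gamma\in\Gamma_\alpha),
\]
and such that neither $r_{L^0}$ nor $r_{L^1}$ is identically zero. The sets $L^0$ and $L^1$ are then unique. If $\alpha$ is active, take $(u_k)$ from Proposition~\ref{prop:split}, and let $e^\alpha$ be the subsequence given by Theorem~\ref{thm:separable} for the two pairs $(L^i,r_{L^i})$. If $\alpha$ is not active, take any pairwise disjoint norm one vectors $e^\alpha_n\in V_n$. This completes the recursion. Define
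\[
D=\bigcup_{\alpha<\omega_1}D_\alpha,\qquad X=\overline D.
\]
By (a) and (c), $x_\alpha$ is at distance one from $X_\alpha$. So $X$ has density $\omega_1$.

For $\alpha<\omega_1$, write $J_\alpha=J_{e^\alpha}$ and
\[
Y_\alpha=\{a\in\ell_\infty:J_\alpha(a)\in D\}.
\]
This is a linear subspace of $\ell_\infty$ containing $c_{00}$.

\medskip
\noindent\textbf{Claim 3.}
$D=D_\alpha+J_\alpha(Y_\alpha)$ for every $\alpha<\omega_1$.

\smallskip
\noindent\emph{Proof of Claim 3.}
We have $x_\alpha\in[e^\alpha]_1$. If $\beta>\alpha$, then by (b) and (c) the vector $x_\beta$ is the sum of finitely many terms $e^\beta_{2n}\in D_\beta$ and an element of $[e^\alpha]_1$. By induction on $\beta$, it follows that $D\subset D_\alpha+[e^\alpha]_1$. If $x\in D_\alpha$ and $x+J_\alpha(a)\in D$, then $a\in Y_\alpha$. \claimqed

\medskip
For $y\in X^*$ we have $\sum_n|y(e^\alpha_n)|\le\|y\|$. So we can define a linear functional $s_y^\alpha$ on $Y_\alpha$ by
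\[
s^\alpha_y(a)=y(J_\alpha(a))-\sum_na_ny(e^\alpha_n)=\lim_my\bigl(J_\alpha(a^{(m)})\bigr), \tag{8}
\]
where $a^{(m)}\in Y_\alpha$ is obtained by replacing the first $m$ coordinates of $a$ with zeros. This functional vanishes on $c_{00}$. By Claim~3, $y$ is determined by $y|_{X_\alpha}$ and $s_y^\alpha$.

\medskip
\noindent\textbf{Claim 4.}
Let $K\subset X^*$ be a convex compactum. There is a closed unbounded set of limit ordinals $\alpha$ such that, writing $L=\{y|_{X_\alpha}:y\in K\}$, we have
\[
\|s_y^\alpha\|\le r_L(y|_{X_\alpha})\qquad(y\in K). \tag{9}
\]

\smallskip
\noindent\emph{Proof of Claim 4.}
Let $N$ be the support function of $K$. For $\gamma\in\Gamma$, $t\in\Q$, $\beta<\omega_1$ and $j\in\N$, the number
\[
\sup\{N(\bar\gamma+tv):v\in D\cap[e^\beta]_j,\ \|v\|\le1\}
\]
is already the supremum over a countable set of vectors $v$. So there is a closed unbounded set of limit ordinals $\alpha$ such that, whenever $\gamma\in\Gamma_\alpha$ and $\beta<\alpha$, the supremum does not change when $D$ is replaced with $D_\alpha$. Fix such an $\alpha$. The support function of $L$ is $N|_{X_\alpha}$, so by continuity the functions $\tau_k$ associated with $L$ at stage $\alpha$ satisfy
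\[
\tau_k(x,t)=\sup\{N(x+tv):v\in D\cap Z_k^\alpha,\ \|v\|\le1\}\qquad(x\in X_\alpha,\ t\in\R).
\]
Let $y\in K$, and let $a\in Y_\alpha$ have norm at most one. For each $k$, condition (b) gives $J_\alpha(a^{(m)})\in D\cap Z^\alpha_k$ for large $m$, and then
\[
y(x)+t\,y\bigl(J_\alpha(a^{(m)})\bigr)\le N\bigl(x+tJ_\alpha(a^{(m)})\bigr)\le\tau_k(x,t).
\]
Letting $m\to\infty$ and then $k\to\infty$, we get $y(x)+t\,s_y^\alpha(a)\le\tau(x,t)$ for all $x\in X_\alpha$ and $t\in\R$. That is, $(y|_{X_\alpha},s_y^\alpha(a))\in\widehat L$, and (9) follows from (4). \claimqed

\medskip
Now let $K^0$ and $K^1$ be nonmetrizable convex compacta in $X^*$. Let $h(\gamma)\in\R^2$ consist of the values of their support functions at $\bar\gamma$. Choose $\alpha$ in the closed unbounded sets that Claim~4 gives for $K^0$ and $K^1$, and such that $h|_{\Gamma_\alpha}=h_\alpha$. Let $L^i$ be the set of restrictions to $X_\alpha$ of the elements of $K^i$.

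If $r_{L^i}$ were identically zero, then (9) would give $s^\alpha_y=0$ for all $y\in K^i$. The restriction map $K^i\to L^i$ would be injective, and $K^i$ would be metrizable. Therefore $\alpha$ is active, as witnessed by $L^0$ and $L^1$. Consider the normed space
\[
W=\{w\in\ell_\infty:(w_{2n-1})_n\in c_{00},\ (w_{2n})_n\in Y_\alpha\}.
\]
It does not depend on $i$, so the next claim finishes the proof of Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Claim 5.}
Both $K^0$ and $K^1$ are homeomorphic to $B_{W^*}$.

\smallskip
\noindent\emph{Proof of Claim 5.}
Fix $i$, and write $K=K^i$, $L=L^i$, $r=r_L$ and $e_n=e_n^\alpha$. By the choice of $e^\alpha$, we have maps $F$ and $\lambda$ on $L$ as in Theorem~\ref{thm:separable}. For $y\in K$ and $w\in W$, put $z=y|_{X_\alpha}$ and $a=(w_{2n})_n$, and define
\[
H(y)(w)=\sum_nw_nF(z)_n+\lambda(z)s^\alpha_y(a).
\]
By (9),
\[
\|H(y)\|\le\sum_n|F(z)_n|+\lambda(z)r(z)=1,
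\]
so $H$ maps $K$ into $B_{W^*}$.

To see that $H$ is continuous, use (8) to write
\begin{align*}
H(y)(w)={}&\sum_nw_{2n-1}F(z)_{2n-1}+\lambda(z)\,y(J_\alpha(a))\\
&+\sum_na_n\bigl(F(z)_{2n}-\lambda(z)z(e_n)\bigr).
\end{align*}
The first sum is finite. The middle term is continuous in $y$, since $J_\alpha(a)\in X$. The last series converges uniformly, by the inequality in Theorem~\ref{thm:separable}.

To see that $H$ is injective, note that the values of $H(y)$ at the unit vectors are the coordinates of $F(z)$. So $H(y)$ determines $z$, then $s_y^\alpha$, and therefore $y$.

It remains to show that $H$ is onto. We regard $B(\N)$ as a subset of $B_{W^*}$ in the natural way. Let $\xi\in B(\N)$ with $\|\xi\|_1=1$, and choose $y\in K$ whose restriction is $z=F^{-1}(\xi)$. Then $r(z)=0$, so $s^\alpha_y=0$ by (9), and $H(y)=\xi$. Next, a finitely supported $\xi\in B(\N)$ is the limit in $B_{W^*}$ of the vectors
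\[
\xi+(1-\|\xi\|_1)\delta_{2n-1}\qquad(n\to\infty),
\]
where $\delta_j$ is the $j$-th coordinate functional. These vectors have $\ell_1$-norm one for large $n$. Hence the compact set $H(K)$ contains all finitely supported elements of $B(\N)$. They form a convex symmetric set which is $1$-norming for $W$, so they are dense in $B_{W^*}$ by the bipolar theorem. Thus $H(K)=B_{W^*}$, and $H$ is a homeomorphism by compactness. \claimqed

\section{The obstruction under Martin's Maximum}\label{sectMM}

We shall use the following known results.
\begin{enumerate}
\item[(T)] Under Martin's Maximum, every Banach space of density $\omega_1$ has a quotient with a Schauder basis of length $\omega_1$, and every nonseparable Banach space has an uncountable biorthogonal system (Todorcevic \cite{Todorcevic}).
\item[(JS)] A compact space of uncountable tightness contains a free sequence of length $\omega_1$, by a classical theorem of Arhangel'skii, and hence a convergent free sequence of length $\omega_1$ (Juh\'asz and Szentmikl\'ossy \cite{JuhaszSzentmiklossy}). All we need is that the terms form an uncountable discrete subspace and that every neighborhood of the limit contains a final segment of the sequence.
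\item[(AK)] The spaces $B(\omega_1)$ and $B(\omega_1)^2$ are not homeomorphic (Avil\'es and Kalenda \cite{AvilesKalenda2009}).
\end{enumerate}

\begin{lemma}\label{lem:density}
If $X$ has the Keller property and an uncountable biorthogonal system, then $X$ has density $\omega_1$.
\end{lemma}

\begin{proof}
Passing to an uncountable subset and rescaling, we have a biorthogonal system $(x_\xi,y_\xi)_{\xi<\omega_1}$ with $y_\xi\in B_{X^*}$. Let $K$ be the weak$^*$ closed convex hull of the functionals $y_\xi$. For $y\in K$ and $\xi\ne\eta$ we have $y(x_\xi)+y(x_\eta)\le1$. So the nonempty open sets $\{y\in K:y(x_\xi)>1/2\}$ are pairwise disjoint, and $K$ is not separable. By the Keller property, no nonmetrizable convex compactum in $X^*$ is separable. The closed convex hull of a countable subset of $B_{X^*}$ is separable, so every countable subset of $B_{X^*}$ has metrizable closure.

We find a closed nonmetrizable set $A\subset B_{X^*}$ that is a union of $\omega_1$ metrizable compact sets. If $B_{X^*}$ has countable tightness, let $A$ be the closure of the discrete set $\{y_\xi:\xi<\omega_1\}$. It is the union of the closures of the countable initial segments. Otherwise, let $A$ be the closure of the sequence given by (JS). It consists of the limit together with the closures of the countable initial segments.

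In both cases $A$ has a network of cardinality $\omega_1$, so it has weight $\omega_1$. Its closed convex hull is a continuous image of the space of Radon probability measures on $A$, so it also has weight $\omega_1$. By the Keller property, this hull is homeomorphic to $B_{X^*}$, whose weight is the density of $X$.
\end{proof}

We now prove Theorem~\ref{thm:MM}. Suppose that $X$ is nonseparable and has the Keller property. By (T) and Lemma~\ref{lem:density}, $X$ has density $\omega_1$. By (T) again, there is a quotient map $P$ from $X$ onto a space with a Schauder basis $(b_\xi)_{\xi<\omega_1}$. Choose an uncountable set $S\subset\omega_1$ on which the coefficient functionals $b_\xi^*$ are uniformly bounded. Since the basis is linearly dense, the formula
\[
T(x)=(b_\xi^*(Px))_{\xi\in S}
\]
defines a bounded operator $T:X\to c_0(S)$. Its range contains the unit vectors, so it is dense. Hence $T^*:\ell_1(S)\to X^*$ is injective and weak$^*$ continuous.

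Splitting $S$ into two uncountable parts, we see that $\ell_1(S)$ contains convex compacta homeomorphic to $B(\omega_1)$ and to $B(\omega_1)^2$. Their images under $T^*$ are nonmetrizable convex compacta in $X^*$, and they are not homeomorphic by (AK). This contradiction proves Theorem~\ref{thm:MM}.

\end{document}
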